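\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(3)}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\wt}{\widetilde}

\title[Fixed points of circle actions in large dimension]{Fixed points of circle actions on unitary manifolds\\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
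\subjclass[2020]{57S15 (primary), 57R20, 55S25 (secondary).}
\keywords{circle actions, Kosniowski conjecture, Chern numbers, Adams operations, almost complex manifolds}

\begin{document}

\begin{abstract}
We prove that a circle action with isolated fixed points on a closed unitary $2n$-manifold with $c_1c_{n-1}\neq 0$ has at least $(5/9-o(1))n$ fixed points. This gives the bound $\lfloor n/2\rfloor+1$ conjectured by Kosniowski for all such manifolds of large dimension, and in particular for almost complex manifolds of large dimension with non-zero Todd genus. The proof rests on a topological statement: if a Chern number involving $c_1$ is not highly divisible by $3$, then the Chern classes generate an algebra of large dimension.
\end{abstract}
\maketitle

\section*{Introduction}
The fixed points of a circle action on a closed unitary manifold determine its Chern numbers, and so its bordism class. Kosniowski \cite{Ko} conjectured that if a unitary $S^1$-manifold of dimension $2n$ has isolated fixed points and does not bound, then the number of fixed points exceeds a linear function of the dimension. He proposed the explicit lower bound $\lfloor n/2\rfloor+1$, which is attained by $S^6$ and by $S^6\times S^6$. The case studied most is that of almost complex manifolds with a non-empty finite fixed set, which includes symplectic circle actions.

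For Hamiltonian actions, Morse theory gives at least $n+1$ fixed points. Pelayo and Tolman \cite{PT} obtained the same bound for symplectic actions whose Chern class map is somewhere injective. Li and Liu \cite{LL} proved that there are at least $r+1$ fixed points if the $r$-th power of a Chern monomial is a non-zero Chern number (see also the work of Hattori \cite{Ha}). Their bound reaches Kosniowski's only for powers of classes of complex degree at most two. Actions with very few fixed points have been studied directly, for instance by Jang \cite{Ja}.

The Chern number $c_1c_{n-1}$ has a special role in this problem. Godinho and Sabatini \cite{GS} expressed it in terms of the numbers of negative weights at the fixed points. Using this formula, Godinho, Pelayo and Sabatini \cite{GPS} treated almost complex manifolds with $c_1c_{n-1}=0$. They obtained divisibility conditions and lower bounds, never larger than $24$, which confirm the conjecture for these manifolds in a finite set of dimensions.

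Here we consider the complementary case. Let $M$ be a closed unitary $S^1$-manifold of dimension $2n$ with exactly $k$ fixed points, and assume that $c_1c_{n-1}[M]\neq0$. We prove that for every $\varepsilon>0$,
$$k\geq \left(\tfrac59-\varepsilon\right)n$$
as soon as $n$ is large in terms of $\varepsilon$ (Theorem \ref{fixed}). Hence Kosniowski's bound holds for these manifolds in all sufficiently large dimensions. For almost complex manifolds the same conclusion follows if the Todd genus is non-zero, if two thirds of the weights at some fixed point have the same sign, or if $nk$ is prime to $3$ (Corollary \ref{almost}). We do not prove the conjecture in the case $c_1c_{n-1}[M]=0$, nor in small dimensions.

The action is used in only two ways. The algebra generated by the Chern classes, modulo numerical equivalence, has dimension at most $k$; this is a form of the Vandermonde argument of \cite{PT} and \cite{LL}. In addition, $c_1c_{n-1}[M]$ is bounded by a polynomial in $n$ and $k$, so its $3$-adic valuation is small. Theorem \ref{main} shows that, with or without an action, a small valuation forces the algebra to be large. Its starting point is classical: gaps in cohomology produce divisibility, because Adams operations act on $K$-theory with known eigenvalues. This is the method of Adams and Atiyah \cite{AA} and Hubbuck \cite{Hub}. Divisibility of Chern classes also underlies the results of Borel and Serre \cite{BS} on almost complex spheres and of Hu \cite{Hu} on manifolds of total Betti number three. In our setting the number of non-zero degrees is proportional to the dimension, and we need estimates that are accurate enough to pass the slope $1/2$.
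\\

Section \ref{prelims} collects the facts that we need about circle actions.

In Section \ref{lattices} we equip the Chern algebra with the lattice coming from $K$-theory. We also rewrite Chern monomials in terms of Chern classes of bounded degree and power sums of large degree.

Section \ref{polys} contains $3$-adic estimates for leading coefficients of integer-valued polynomials. They are applied to power sums of large degree in Section \ref{long} (Proposition \ref{window}) and to Chern classes of bounded degree in Section \ref{short} (Proposition \ref{bounded}).

In Section \ref{final} we combine these results to prove Theorems \ref{main} and \ref{fixed}, and we give consequences and examples.

\section{Preliminaries}\label{prelims}
A \textit{unitary manifold} is a smooth manifold with a complex structure on its stable tangent bundle. All manifolds are closed. We grade even cohomology by complex degree, so that $c_j$ has degree $j$. We denote by $\ch_j$ the components of the Chern character of the stable tangent bundle, and by $s_j=j!\,\ch_j$ the power sums of its Chern roots. In particular $s_1=c_1$.

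The $3$-adic valuation on $\QQ$ is denoted by $v$. We will use Legendre's formula in the forms
$$v(i!)=\lfloor i/3\rfloor+v(\lfloor i/3\rfloor!),\qquad i/2-\log_3i-1\leq v(i!)\leq i/2\qquad(i\geq1).$$

\begin{defi}
Let $M$ be a unitary $2n$-manifold and let $C\subset H^*(M;\QQ)$ be the subalgebra generated by its Chern classes. The \textit{Chern algebra} of $M$ is the graded algebra
$$A=A(M):=C\,/\,\{x\in C\;:\;(xy)[M]=0\text{ for all }y\in C\}.$$
\end{defi}

\begin{nada}
A \textit{unitary $S^1$-manifold} is a unitary manifold with a circle action preserving the stable complex structure. An isolated fixed point $P$ has non-zero integer weights $w_1(P),\dots,w_n(P)$. It also has a sign $\epsilon(P)=\pm1$, which compares the complex orientation of $T_PM$ with the orientation of $M$. The \textit{index} $d(P)$ is the number of negative weights. For an action preserving an almost complex structure, all signs are $+1$.
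\end{nada}

\begin{prop}\label{rank}
If a unitary $S^1$-manifold $M$ has exactly $k$ fixed points, then $\dim A(M)\leq k$.
\end{prop}
\begin{proof}
For $f\in\QQ[c_1,c_2,\dots]$, let $f(P)$ be its value on the elementary symmetric functions of the weights at $P$. If $f$ is homogeneous, the localization formula \cite{AB} gives
$$\sum_P\frac{\epsilon(P)f(P)}{w_1(P)\cdots w_n(P)}=
\begin{cases}0&\text{if }\deg f<n,\\ f[M]&\text{if }\deg f=n.\end{cases}$$
Choose homogeneous polynomials representing a basis of $A$. Suppose that a non-trivial linear combination $f$ of them vanishes at all fixed points. Its component $f_d$ of highest degree is non-zero in $A$, so there is $g$ of degree $n-d$ with $(f_dg)[M]\neq0$. Applying the formula to the components of $fg$ gives $(f_dg)[M]=0$, a contradiction. Hence the chosen polynomials are linearly independent as functions on the fixed set.
\end{proof}

\begin{nada}\label{LW}
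Write the Hirzebruch genus of a unitary $2n$-manifold as $\chi_y(M)=\sum_{d=0}^nN_d(-y)^d$. Then $N_d=N_{n-d}$ and $\sum N_d=c_n[M]$. Libgober and Wood \cite{LW} proved the following universal identity between Chern numbers:
$$\sum_d\binom d2N_d=\frac{n(3n-5)}{24}\,c_n[M]+\frac1{12}\,c_1c_{n-1}[M].$$
By the symmetry of the $N_d$, it can be written as
\begin{equation}\label{lweq}
c_1c_{n-1}[M]=\sum_dN_d\left(6\left(d-\tfrac n2\right)^2-\tfrac n2\right).
\end{equation}
\end{nada}

For almost complex manifolds, the next formula is that of Godinho and Sabatini \cite{GS}.

\begin{prop}\label{small}
If a unitary $S^1$-manifold $M$ has exactly $k$ fixed points, then
$$c_1c_{n-1}[M]=\sum_P\epsilon(P)\left(6\left(d(P)-\tfrac n2\right)^2-\tfrac n2\right).$$
In particular $|c_1c_{n-1}[M]|\leq2n^2k$.
\end{prop}
\begin{proof}
The Atiyah--Hirzebruch formula for unitary $S^1$-manifolds (see \cite{HT}, \cite{Kr}) states that $\chi_y(M)=\sum_P\epsilon(P)(-y)^{d(P)}$. Substitute this in \eqref{lweq}.
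\end{proof}

\section{Lattices in the Chern algebra}\label{lattices}
In this section we describe the integral structure that $K$-theory induces on the quotients of $A$. No group action is involved from here until Theorem \ref{fixed}.

Let $E$ be a graded quotient algebra of $A$, and let $R=R(E)\subset E$ be the $\Zl$-span of the images of the classes $\ch(\eta)$, for $\eta\in K(M)$ with $\ch(\eta)\in C$. This is a subring of $E$ and a free $\Zl$-module of finite rank. For each integer $t$ it is stable under the Adams operation $\psi^t$, which acts on $E^d$ as multiplication by $t^d$. Since $2$ is invertible, the even and odd parts $\frac12(1\pm\psi^{-1})y$ of an element $y\in R$ lie in $R$. The operator $\Psi:=\psi^4$ is an automorphism of $R$, because its eigenvalues are units.

\begin{defi}
Put $F^dR=R\cap E^{\geq d}$. The \textit{lattice of leading terms} $\Lambda^d(E)\subset E^d$ consists of the components of degree $d$ of the elements of $F^dR$. A \textit{lift} of $x\in\Lambda^d(E)$ is an element $\wt x\in F^dR$ with component $x$ in degree $d$.
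\end{defi}

We have $1\in\Lambda^0$ and $\Lambda^a\Lambda^b\subset\Lambda^{a+b}$. Let $\xi\in K(M)$ be the stable tangent bundle, normalized to have rank zero. The classes $c_j$ and $s_j$ lie in $\Lambda^j$ for $j\geq 1$, with lifts
$$\ch(\gamma^j\xi)\qquad\text{and}\qquad\sum_{t=0}^j(-1)^{j-t}\binom jt\ch(\psi^t\xi)$$
respectively.

\begin{nada}[The algebra $B$]
We will work with the quotient
$$B:=A/\{x\in A\;:\;c_1x=0\}.$$
It vanishes in degrees greater than $n-1$. By its definition,
\begin{equation}\label{double}
B^d\neq0\quad\Longrightarrow\quad A^d\neq0\ \text{ and }\ A^{d+1}\neq0.
\end{equation}
Since $1-e^{-c_1}$ is a multiple of $c_1$ in $C$, the formula
$$\iota(x):=\left(x\,(1-e^{-c_1})\,\td(M)\right)[M]$$
defines a linear form on $B$. On $B^{n-1}$ it is given by $\iota(x)=(c_1x)[M]$. The Riemann--Roch theorem of Atiyah and Hirzebruch \cite{AH} implies that $(\ch(\eta)\td(M))[M]\in\ZZ$ for all $\eta\in K(M)$. As $e^{-c_1}$ is the Chern character of a line bundle, we obtain
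\begin{equation}\label{integral}
\iota(R(B))\subset\Zl.
\end{equation}
In particular $\iota$ is integral on $\Lambda^{n-1}(B)=F^{n-1}R(B)$.
\end{nada}

Chern classes are integral, but they depend non-linearly on $\xi$. Power sums are linear in $\xi$, but denominators appear when Chern classes are expressed through them. These denominators are small if we only use power sums of large degree. For an integer $D\geq1$ put
$$\eta_D:=(\log_3D+1)/D.$$
This decreases to $0$ as $D$ grows. Thus $\log_3i+1\leq\eta_Di$ for all $i>D$.

\begin{lem}\label{rewrite}
Let $c_I$ be a Chern monomial of degree $n-1$ with $\iota(c_I)\neq0$, and let $D\geq 1$. There is a monomial $w=w_0\,s_{i_1}\cdots s_{i_l}$ of degree $n-1$, where $w_0$ is a monomial in $c_1,\dots,c_D$ and all $i_j>D$, such that
$$v(\iota(w))\leq v(\iota(c_I))+\eta_Dn.$$
\end{lem}
\begin{proof}
Let $s_i'\in\ZZ[c_1,\dots,c_D]$ be the Newton polynomial $s_i$ with all $c_j$, $j>D$, set equal to zero. Then $s_i'=s_i$ for $i\leq D$, and Newton's identities give
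$$\sum_{j\geq0}c_j=(1+c_1+\dots+c_D)\prod_{i>D}\exp\left((-1)^{i-1}\frac{s_i-s_i'}{i}\right).$$
Expand this product. Since $v(m!)\leq m/2$, each factor $s_i-s_i'$ of a term accounts for at most $v(i)+1/2\leq\eta_Di$ in the valuation of its denominator. Hence $c_I$ is a linear combination of monomials $w$ of the stated form, with coefficients of valuation at least $-\eta_Dn$. One of them satisfies the inequality.
\end{proof}

\section{Leading coefficients of integer-valued polynomials}\label{polys}
In this section we prove the arithmetic estimates that will be applied to the polynomials $t\mapsto\ch(\psi^t\xi)$. We denote by $\Delta$ the forward difference operator on sequences.

\begin{defi}
Let $\rho\geq0$ be an integer. An even or odd polynomial $F\in\QQ[t]$ is \textit{$\rho$-admissible} if $F(\ZZ)\subset\Zl$ and the sequence $G(u)=F(4^u)$ satisfies $v(\Delta^mG(0))\geq m-\rho$ for all $m\geq0$.
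\end{defi}

\begin{lem}\label{nodes}
Let $F$ be a $\rho$-admissible polynomial of degree at most $i$, and let $f$ be its coefficient of $t^i$. If $q,K\geq1$ are integers with $q+2K\geq i+1$, then
$$v(f)\geq-\max\left\{\,q-1+v((q-1)!),\ \rho+v((K-1)!)\,\right\}.$$
\end{lem}
\begin{proof}
Choose a set $X=X_0\sqcup X_+\sqcup X_-$ of $i+1$ integers, where $X_0$ is an initial segment of $0,3,6,\dots$ with at most $q$ elements, and $X_\pm$ is an initial segment of $\pm1,\pm4,\pm4^2,\dots$ with at most $K$ elements. These three sets lie in different classes modulo $3$. By Lagrange interpolation,
$$f=\sum_{x\in X}\frac{F(x)}{\prod_{y\in X\setminus\{x\}}(x-y)}.$$
If $X_0$ has $q'$ elements, the denominator at $x=3j$ has valuation
$$q'-1+v(j!\,(q'-1-j)!)\leq q-1+v((q-1)!).$$

Now let $X_+=\{t_0,\dots,t_{K'-1}\}$ with $t_j=4^j$, and put $h(t)=\prod_{y\in X\setminus X_+}(t-y)^{-1}$. The sum over $X_+$ is a divided difference of $Fh$. By the Leibniz rule it equals
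$$\sum_{m<K'}F[t_0,\dots,t_m]\;h[t_m,\dots,t_{K'-1}].$$
The divided differences of each factor $(t-y)^{-1}$ on $X_+$ are units, so those of $h$ lie in $\Zl$. On the other hand,
$$F[t_0,\dots,t_m]=\frac{\left(\prod_{j<m}(\Delta+1-4^j)\,G\right)(0)}{\prod_{j<m}(4^m-4^j)}.$$
Indeed, both sides are linear combinations of $F(t_0),\dots,F(t_m)$, and they agree on $1,t,\dots,t^m$. The denominator has valuation $m+v(m!)$. The numerator has valuation at least $m-\rho$, by admissibility and because $3$ divides $1-4^j$. So the sum over $X_+$ has valuation at least $-\rho-v((K-1)!)$. Since $F(-t)=\pm F(t)$, the same holds for $X_-$.
\end{proof}

\begin{cor}\label{third}
In the situation of Lemma \ref{nodes}, with $i\geq1$, we have
$$v(i!\,f)\geq\tfrac14(i-3\rho)-\log_3i-1.$$
\end{cor}
\begin{proof}
The number $i!f$ is the $i$-th difference of the sequence $F(0),F(1),\dots$, so it lies in $\Zl$. This settles the case $3\rho\geq i$. Otherwise take $q=\rho+1$ and $K=\lceil(i-\rho)/2\rceil$. The two entries of the maximum are at most $3\rho/2$ and $\rho+(i-\rho)/4$. Hence $v(f)\geq-(i+3\rho)/4$, and we conclude by Legendre's formula.
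\end{proof}

For classes of bounded degree we cannot afford the logarithmic error term. The following lemma is the origin of the constant $5/9$.

\begin{lem}\label{sparse}
There is an absolute constant $0<\kappa\leq1$ with the following property. Let $(g_\alpha)$ be a finite family of positive integers with $\sum1/g_\alpha<5/18$, and let $i\geq1$. Let $F\in\QQ[t]$ satisfy $F(\ZZ)\subset\Zl$. Assume that every exponent $d$ occurring in $F$ satisfies $1\leq d\leq i$ and $d\equiv i\pmod2$, and is a multiple of some $g_\alpha$. Then the coefficient $f$ of $t^i$ satisfies
$$v((i-1)!\,f)\geq\kappa i+\tfrac12.$$
\end{lem}
\begin{proof}
We may assume that $f\neq0$. All $g_\alpha$ are at least $4$, so $i\geq4$. The number $r$ of monomials of $F$ satisfies $r\leq\sum\lfloor i/g_\alpha\rfloor<5i/18$. The sequence $G(u)=F(4^u)$ is annihilated by the product of the $r$ operators $\Delta-(4^d-1)$, where $d$ runs over the exponents. Since $3$ divides $4^d-1$, induction on $m$ gives $v(\Delta^mG(0))\geq m-r+1$. So $F$ is $(r-1)$-admissible. Corollary \ref{third} gives
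$$v((i-1)!\,f)\geq i/24-2\log_3i-1.$$
Therefore it is enough to prove that $v((i-1)!f)\geq1$ for every $i$.

Put $u=\lceil i/3\rceil\geq2$, so that $v((i-1)!)=u-1+v((u-1)!)$. Lemma \ref{nodes}, with $q=u-1$ and $K=u+1$, gives
$$v((i-1)!\,f)\geq\min\{1,\ u-v(u)-r\}.$$
If $u\neq3,9$, then $v(u)\leq u/6$. Hence $r<5u/6\leq u-v(u)$, as required.

Assume that $u=3$. Then $i\in\{7,8,9\}$ and $r\leq2$. We can write $F=ft^i+f't^d$ with $d\geq4$ and $i-d\in\{2,4\}$, where possibly $f'=0$. From
$$F(2)-2^dF(1)=2^d(2^{i-d}-1)f$$
we get $v(f)\geq-1$, while $v((i-1)!)=2$.

Assume that $u=9$. Then $i\in\{25,26,27\}$, and we need $r\leq6$. For $4\leq g\leq24$, the number of multiples of $g$ in $[1,i]$ with the parity of $i$ is at most $24/g$. This is clear unless $g$ divides $25$, $26$ or $27$, and for $g=5,9,13$ the number is at most $3,2,1$ respectively. For $g=25,26,27$ the number exceeds $24/g$ by at most $1/25$, $1/13$, $1/9$ respectively. Thus
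$$r\leq24\cdot\tfrac5{18}+\tfrac1{25}+\tfrac1{13}+\tfrac19<7.\qedhere$$
\end{proof}

\section{Power sums of large degree}\label{long}
In this section we show that multiplication by $s_{b-a}$, from degree $a$ to degree $b$, is highly divisible by $3$ unless about two thirds of the degrees between $a$ and $b$ occur in $A$. We write $R=R(B)$, $\Lambda^d=\Lambda^d(B)$ and $S=\{d:B^d\neq0\}$.

\begin{defi}
For integers $0\leq a\leq c<b$, let
$$S_c(a,b):=\{d\in S: a<d\leq c,\ d\equiv a\ (\mathrm{mod}\ 2)\}\cup\{d\in S:c<d<b,\ d\equiv b\ (\mathrm{mod}\ 2)\}.$$
We denote by $\rho(a,b)$ the maximum over $c$ of the cardinality of $S_c(a,b)$.
\end{defi}

The set $S_c(a,b)$ contains at most one pair of consecutive integers. Hence \eqref{double} gives
\begin{equation}\label{count}
\sum_{a<d\leq b}\dim A^d\geq2\rho(a,b)-1.
\end{equation}

\begin{prop}\label{window}
Let $0\leq a<b$ and $i=b-a$. Then $s_i\Lambda^a\subset3^e\Lambda^b$ for an integer
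$$e\geq\tfrac14\left(i-3\rho(a,b)\right)-\log_3i-1.$$
\end{prop}
\begin{proof}
Let $0\neq x\in\Lambda^a$, and choose a lift $\wt x$ whose components all have the parity of $a$. For $t\in\ZZ$ put
$$\tau_t=\sum_{d\geq1,\ d\equiv i\,(2)}t^d\,\ch_d.$$
This is the even or odd part of $\ch(\psi^t\xi)$, so it lies in $R$. The image $W$ of $R$ in $B/B^{>b}$ is a free $\Zl$-module of finite rank, and $W\cap B^b=\Lambda^b$. Therefore it is enough to bound $v(\lambda(s_ix))$ for every linear form $\lambda:B/B^{>b}\to\QQ$ with $\lambda(W)\subset\Zl$.

Consider the polynomial $F(t)=\lambda(\tau_t\wt x)$. It is even or odd, it has degree at most $i$, and $F(\ZZ)\subset\Zl$. Its coefficient of $t^i$ is $\lambda(s_ix)/i!$. By Corollary \ref{third}, it remains to show that $F$ is $\rho(a,b)$-admissible.

We use the following observation. Let $y\in R$ have components only in degrees $d_0<d_1<\cdots$. Then for every $\beta\geq0$ and either sign,
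\begin{equation}\label{chain}
(\Psi^{\pm1}-1)^\beta y=\sum_{j=0}^{\beta}3^{\beta-j}y_j,
\end{equation}
where $y_j\in R$ has components only in degrees $d_j,d_{j+1},\dots$. This follows by induction on $\beta$: the operator $\Psi^{\pm1}-4^{\pm d_j}$ preserves $R$ and kills degree $d_j$, and $4^{\pm d_j}-1\in3\Zl$.

Put $U=\Psi-1$ and $V=\Psi^{-1}-1$. Since $\Psi$ is multiplicative and $\tau_{4^u}=\Psi^u\tau_1$, we have
$$G(u):=F(4^u)=\lambda\left((1+U)^u\left(\tau_1\cdot(1+V)^u\wt x\right)\right).$$
Hence $\Delta^mG(0)$ is an integral linear combination of the numbers $\lambda(U^\alpha(\tau_1\cdot V^\beta\wt x))$. Its coefficients are those of $U^\alpha V^\beta$ in $(U+V+UV)^m$, so only terms with $\alpha+\beta\geq m$ occur.

Let $a=a_0<a_1<\cdots$ be the elements of $S$, from $a$ onwards, with the parity of $a$. By \eqref{chain}, $V^\beta\wt x=\sum3^{\beta-j}y_j$ with $y_j\in F^{a_j}R$ of the parity of $a$. Fix $j$, and let $b_0<b_1<\cdots$ be the elements of $S$ which are greater than $a_j$ and have the parity of $b$. The element $\tau_1y_j$ has components only in these degrees. So $U^\alpha(\tau_1y_j)=\sum3^{\alpha-l}y_{jl}$ with $y_{jl}\in F^{b_l}R$.

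If $\lambda(y_{jl})\neq0$, then $b_l\leq b$. In that case $a_1,\dots,a_j,b_0,\dots,b_{l-1}$ are distinct elements of $S_{a_j}(a,b)$, so $j+l\leq\rho(a,b)$. Every term of $\Delta^mG(0)$ therefore has valuation at least $m-\rho(a,b)$.
\end{proof}

\section{Chern classes of bounded degree}\label{short}
Proposition \ref{window} says nothing when $i$ is small. In this section we treat long products of classes of bounded degree, using the multiplicative structure of $B$. The idea is to look at the sets of power sums which occur together, with high multiplicity, in a long non-zero monomial. Each maximal set of this kind gives two arithmetic progressions of independent elements of $A$. If these progressions are too sparse, Lemma \ref{sparse} makes the product highly divisible.

\begin{prop}\label{bounded}
For every $D\geq1$ there is a constant $C_D$ with the following property. Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $D$ and $\varepsilon$. Let $w_0$ be a monomial of degree $a$ in $c_1,\dots,c_D$, and let $y\in\Lambda^{n-1-a}(B)$. If $v(\iota(w_0y))\leq\kappa\varepsilon n/2$, then
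$$\sum_{d\leq a}\dim A^d\geq\tfrac59(a-2\varepsilon n)-C_D.$$
\end{prop}
\begin{proof}
Put $L=a-2\varepsilon n$. We may assume that $L>0$ and $\varepsilon n\geq1$. In this proof, $O(1)$ denotes a quantity bounded in terms of $D$ only.

Call a monomial in $s_1,\dots,s_{2D}$ \textit{long} if it has degree at least $L$ and is non-zero in $B$. For a non-empty subset $I\subset\{1,\dots,2D\}$ put $P_I=\prod_{d\in I}s_d$. Let $\Ff(N)$ be the set of those $I$ such that $P_I^N$ divides a long monomial, where divisibility refers to formal monomials. The sets $\Ff(N)$ decrease as $N$ grows.

For each $I$, fix integers $\beta_d$ with $\sum_{d\in I}\beta_dd=\gcd(I)$. Choose $N_0$ with $N_0\geq2D|\beta_d|$ for all $I$ and $d$. Among the numbers $4^jN_0$ with $0\leq j\leq2^{2D}$, there is one, $N$, such that $\Ff(N)=\Ff(4N)$. Note that $N=O(1)$. Let $(I_\alpha)$ be the family of maximal elements of $\Ff(N)$, and put $g_\alpha=\gcd(I_\alpha)$ and $P_\alpha=P_{I_\alpha}$.

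\medskip
\textit{Step 1. If $\sum1/g_\alpha\geq5/18$, then the conclusion holds.}
For each $\alpha$ choose a long monomial $M_\alpha$ divisible by $P_\alpha^{4N}$. By maximality, each $s_d$ with $d\notin I_\alpha$ occurs fewer than $N$ times in $M_\alpha$. So $M_\alpha=P_\alpha^{4N}M'M''$, where $M'$ involves only the $s_d$ with $d\in I_\alpha$, and $\deg M''=O(1)$. Order the factors of $M'$, and consider the monomials
$$m=M'_0\prod_{d\in I_\alpha}s_d^{2N+j\beta_d},\qquad0\leq j\leq2D,$$
where $M'_0$ is an initial subproduct of $M'$. Both $m$ and $M_\alpha/m$ are divisible by $P_\alpha^N$, and
$$\deg m=\deg M_0'+2N\deg P_\alpha+jg_\alpha.$$
The degrees of consecutive subproducts $M_0'$ are multiples of $g_\alpha$ and differ by at most $2D$. Hence all multiples $e$ of $g_\alpha$ in $[0,L]$, with $O(1)$ exceptions, are degrees of such monomials. For each of these $e$ choose one, and call it $m_{\alpha,e}$. It is non-zero in $B$, so we are done if some $g_\alpha$ equals $1$.

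Assume that all $g_\alpha\geq2$. We claim that the elements $m_{\alpha,e}$ and $c_1m_{\alpha,e}$ are linearly independent in $A$. Consider a relation in degree $e$,
$$\sum_\alpha x_\alpha\,m_{\alpha,e}+\sum_\alpha x'_\alpha\,c_1m_{\alpha,e-1}=0.$$
No index occurs in both sums, since $g_\alpha\geq2$. Let $\sigma$ occur in the first sum. Pass to $B$ and multiply by $M_\sigma/m_{\sigma,e}$. Since $c_1=s_1$, each term with $\alpha\neq\sigma$ becomes a multiple of a monomial in $s_1,\dots,s_{2D}$ of degree $\deg M_\sigma\geq L$ which is divisible by $P^N_{I_\alpha\cup I_\sigma}$. Such a monomial vanishes in $B$ by maximality. So $x_\sigma M_\sigma=0$, and all $x_\sigma$ are zero. The relation now says that $\sum x'_\alpha m_{\alpha,e-1}=0$ in $B$, and the same argument shows that all $x'_\alpha$ are zero. This proves the claim.

We have found $2L\sum1/g_\alpha-O(1)$ independent elements of degree at most $L+1\leq a$, as required.

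\medskip
\textit{Step 2. The inequality $\sum1/g_\alpha<5/18$ is impossible.}
Assume that it holds; this includes the case in which $\Ff(N)$ is empty. Let $J\subset B$ be the ideal generated by those $s_d$, with $d\leq2D$, for which $d$ is not a multiple of any $g_\alpha$. Put $E=B/J$.

Let $1\leq i\leq D$. Let $\lambda$ be a linear form on $E/E^{>i}$ which is integral on the image of $R(E)$, and let $\tau_t$ be as in the proof of Proposition \ref{window}. Then $F(t)=\lambda(\tau_t)$ satisfies the hypotheses of Lemma \ref{sparse}. Since $\lambda$ is arbitrary, we obtain
$$(i-1)!\,\ch_i\in3^{\lceil\kappa i+1/2\rceil}\Lambda^i(E).$$
The total Chern class is $\prod_i\exp((-1)^{i-1}(i-1)!\,\ch_i)$, and $v(m!)\leq m/2$. It follows that $c_j\in3^{\lceil\kappa j\rceil}\Lambda^j(E)$ for $1\leq j\leq D$. The map $R(B)\to R(E)$ is surjective. So a lift $\wt c_j\in F^jR(B)$ can be written as
\begin{equation}\label{split}
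\wt c_j=z_j+3^{\lceil\kappa j\rceil}r_j,\qquad z_j\in R(B)\cap(J+B^{>j}),\quad r_j\in R(B)\cap(J+B^{\geq j}).
\end{equation}

Factor $w_0=w_1w_2$ with $\varepsilon n-D<\deg w_1\leq\varepsilon n$. Replace $y$ and all the factors of $w_0$ by their lifts. This does not change the product $w_0y$, since $B^{>n-1}=0$. Now substitute \eqref{split} for the factors of $w_1$, and expand. By \eqref{integral} and the hypothesis, there is a non-zero term whose explicit power of $3$ has exponent at most $\kappa\varepsilon n/2$. In this term, the indices $j$ of the factors $r_j$ add up to at most $\varepsilon n/2$. So the number $Z$ of factors $z_j$ satisfies
$$Z\geq\varepsilon n/(2D)-1.$$

Choose a homogeneous component of each factor of this term in such a way that the product of the components is non-zero. Say that $z_j$, $r_j$ and $\wt c_j$ have \textit{nominal degree} $j$, and that $\wt y$ has nominal degree $n-1-a$. The nominal degrees add up to $n-1$, and the chosen degrees add up to at most $n-1$. So the total excess over the nominal degrees is at most the total deficit.

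Call a chosen component \textit{low} if it is a component of $z_j$ of degree at most $j$, or a component of $r_j$ of degree less than $j$. Low components lie in $J$, and only low components can have a deficit. Let $o$ be their number. The total deficit is at most $\min\{Do,\varepsilon n\}$. Every factor $z_j$ whose component is not low has excess at least one. Hence $Z\leq(D+1)o$.

If a factor coming from $w_2$ has a chosen component of degree greater than $2D$, then its excess is greater than its nominal degree. So the nominal degrees of these factors add up to at most $\varepsilon n$. The components of the other factors of $w_2$ have total degree at least $\deg w_2-\varepsilon n\geq L$.

Multiply these last components by the low ones, and expand in monomials in $s_1,\dots,s_{2D}$. Each low component can be written using only monomials divisible by a generator of $J$. We obtain a long monomial containing at least $o$ generators of $J$, counted with multiplicity. For large $n$ we have $o\geq2DN$, so some generator $s_d$ of $J$ occurs at least $N$ times. Then $\{d\}\in\Ff(N)$, so $d$ lies in some $I_\alpha$ and is a multiple of $g_\alpha$. This contradicts the definition of $J$.
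\end{proof}

\section{The number of fixed points}\label{final}
We now add up the contributions of the two kinds of factors.

\begin{teo}\label{main}
For every $\varepsilon>0$ there exist $\delta>0$ and $n_0$ with the following property. Let $M$ be a unitary $2n$-manifold with $n\geq n_0$. Assume that for some Chern monomial $c_I$ of degree $n-1$, the number $(c_1c_I)[M]$ is non-zero and has $3$-adic valuation at most $\delta n$. Then
$$\dim A(M)\geq\left(\tfrac59-\varepsilon\right)n.$$
\end{teo}
\begin{proof}
It suffices to prove the inequality with $4\varepsilon$ in place of $\varepsilon$. Choose $D$ with $\eta_D\leq\kappa\varepsilon/4$, and put $\delta=\eta_D$. Lemma \ref{rewrite} gives a monomial $w=w_0s_{i_1}\cdots s_{i_l}$ with
$$v(\iota(w))\leq2\delta n\leq\kappa\varepsilon n/2.$$
Let $a=\deg w_0$. By Proposition \ref{bounded}, for large $n$ we have
\begin{equation}\label{lowpart}
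\sum_{d\leq a}\dim A^d\geq\tfrac59(a-2\varepsilon n)-C_D.
\end{equation}

Put $a_j=a+i_1+\dots+i_j$ and $\rho_j=\rho(a_{j-1},a_j)$. Starting from $w_0\in\Lambda^a(B)$, apply Proposition \ref{window} to each factor $s_{i_j}$ in turn. Since $\iota$ is integral on $\Lambda^{n-1}(B)$, we obtain
$$2\delta n\geq v(\iota(w))\geq\sum_j\left(\tfrac14(i_j-3\rho_j)-\log_3i_j-1\right)\geq\tfrac14\Big(n-1-a-3\sum_j\rho_j\Big)-\delta n.$$
Thus $\sum\rho_j\geq(n-1-a)/3-4\delta n$. As $l\leq n/D\leq\delta n$, inequality \eqref{count} gives
\begin{equation}\label{highpart}
\sum_{d>a}\dim A^d\geq\sum_j(2\rho_j-1)\geq\tfrac23(n-1-a)-9\delta n.
\end{equation}
Adding \eqref{lowpart} and \eqref{highpart}, and using $\delta\leq\varepsilon/4$, we find
$$\dim A\geq\tfrac59(n-1)-\left(\tfrac{10}9+\tfrac94\right)\varepsilon n-C_D.$$
For large $n$ this is at least $(5/9-4\varepsilon)n$.
\end{proof}

\begin{teo}\label{fixed}
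For every $\varepsilon>0$ there exists $n_0$ with the following property. Let $M$ be a unitary $S^1$-manifold of dimension $2n$, with $n\geq n_0$, which has exactly $k$ fixed points. If $c_1c_{n-1}[M]\neq0$, then
$$k\geq\left(\tfrac59-\varepsilon\right)n.$$
In particular, $k\geq\lfloor n/2\rfloor+1$ for all such manifolds of sufficiently large dimension.
\end{teo}
\begin{proof}
We may assume that $k\leq n$. By Proposition \ref{small}, $c_1c_{n-1}[M]$ is a non-zero integer of absolute value at most $2n^3$. Its valuation is at most $\log_3(2n^3)$, which is less than $\delta n$ for large $n$. Proposition \ref{rank} and Theorem \ref{main} give $k\geq\dim A(M)\geq(5/9-\varepsilon)n$. For the last assertion, take any $\varepsilon<1/18$.
\end{proof}

\begin{cor}\label{almost}
Let the circle act on an almost complex $2n$-manifold $M$, preserving the almost complex structure, with exactly $k\geq1$ fixed points. The conclusions of Theorem \ref{fixed} hold in each of the following cases:
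\begin{enumerate}[(1)]
\item The integer $nk$ is not divisible by $3$.
\item At some fixed point, at least $2n/3$ of the weights have the same sign.
\item The Todd genus of $M$ is non-zero.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{fixed} we may assume that $c_1c_{n-1}[M]=0$. All signs $\epsilon(P)$ are $+1$, so Proposition \ref{small} gives
$$nk=3\sum_P(2d(P)-n)^2.$$
This excludes (1). In case (2) there is a fixed point with $|2d(P)-n|\geq n/3$. There are at least two such points, because $N_d=N_{n-d}$. Hence $k\geq2n/3$. Lastly, the Todd genus $N_0$ is the number of fixed points of index zero, so (3) implies (2).
\end{proof}

For complex manifolds, Hodge numbers can take the place of fixed points.

\begin{cor}
Let $\varepsilon>0$, and let $M$ be a compact complex manifold of complex dimension $n$ with $c_1c_{n-1}[M]\neq0$. If $n$ is large in terms of $\varepsilon$, then $\sum h^{p,q}(M)\geq(5/9-\varepsilon)n$.
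\end{cor}
\begin{proof}
Let $h=\sum h^{p,q}(M)$. The Fr\"olicher spectral sequence gives $\dim A(M)\leq h$. By the index theorem $N_d=(-1)^d\chi(M,\Omega^d)$, so $|c_1c_{n-1}[M]|\leq2n^2h$ by \eqref{lweq}. We conclude as in the proof of Theorem \ref{fixed}.
\end{proof}

\begin{example}
A generic linear action on $\CC\PP^n$ has $n+1$ fixed points, and $c_1c_{n-1}[\CC\PP^n]=n(n+1)^2/2$. So the best constant in Theorem \ref{fixed} lies between $5/9$ and $1$.
\end{example}

\begin{example}
Let $M=S^2\times(S^6)^r$ with the product almost complex structure, so that $n=3r+1$. Then $c_1c_{n-1}[M]=2^{r+1}$ is prime to $3$, and $A(M)=\QQ[c_1,c_3]/(c_1^2,c_3^{r+1})$ has dimension $(2n+4)/3$. So the best constant in Theorem \ref{main} lies between $5/9$ and $2/3$.
\end{example}

\begin{rmk}
The factor $c_1$ is what allows us to count every degree twice, in \eqref{count} and in Step 1 of Proposition \ref{bounded}. It is essential for this that $c_1$ has the lift $1-e^{-c_1}$, which is a multiple of $c_1$, so that the integral form $\iota$ descends to $B$. If one starts instead from the Euler number $c_n[M]$, this doubling is lost, and the estimates above fall short of the slope $1/2$.
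\end{rmk}

\begin{thebibliography}{99}
\bibitem{AA} J. F. Adams and M. F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 31--38.
\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.
\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.
\bibitem{BS} A. Borel and J.-P. Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer. J. Math. \textbf{75} (1953), 409--448.
\bibitem{GPS} L. Godinho, \'A. Pelayo and S. Sabatini, \emph{Fermat and the number of fixed points of periodic flows}, Commun. Number Theory Phys. \textbf{9} (2015), 643--687.
\bibitem{GS} L. Godinho and S. Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, Found. Comput. Math. \textbf{14} (2014), 791--860.
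\bibitem{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 433--486.
\bibitem{HT} A. Hattori and H. Taniguchi, \emph{Smooth $S^1$-action and bordism}, J. Math. Soc. Japan \textbf{24} (1972), 701--731.
\bibitem{Hu} J. Hu, \emph{Almost complex manifolds with total Betti number three}, preprint (2021).
\bibitem{Hub} J. R. Hubbuck, \emph{Generalized cohomology operations and $H$-spaces of low rank}, Trans. Amer. Math. Soc. \textbf{141} (1969), 335--360.
\bibitem{Ja} D. Jang, \emph{Symplectic periodic flows with exactly three equilibrium points}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1930--1963.
\bibitem{Ko} C. Kosniowski, \emph{Some formulae and conjectures associated with circle actions}, Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 331--339.
\bibitem{Kr} I. M. Krichever, \emph{Formal groups and the Atiyah--Hirzebruch formula}, Math. USSR Izv. \textbf{8} (1974), 1271--1285.
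\bibitem{LL} P. Li and K. Liu, \emph{Some remarks on circle action on manifolds}, Math. Res. Lett. \textbf{18} (2011), 437--446.
\bibitem{LW} A. S. Libgober and J. W. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.
\bibitem{PT} \'A. Pelayo and S. Tolman, \emph{Fixed points of symplectic periodic flows}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1237--1247.
\end{thebibliography}

\end{document}
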